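\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Double points of symplectic immersions]{Double points of symplectic and \\ quasi-symplectic immersions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the Domitrz--Janeczko--Zhitomirskii classification of generic double points of immersed $k$-dimensional submanifolds of a symplectic $2n$-manifold. The proof uses one Moser homotopy and one linear identity. It treats all $k<2n$ together, in the $C^\infty$ and in the real-analytic category.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

\subsection{Double points of immersions}
A $k$-dimensional submanifold of a symplectic manifold on which the symplectic form has rank $2[k/2]$ is called \emph{symplectic} for even $k$ and \emph{quasi-symplectic} for odd $k$. A double point of an immersed submanifold of this kind is described by a germ
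\begin{equation}
\label{tu}
\mathcal T=\left(\mathbb R^{2n},\ \omega,\ S_1\cup S_2\right)_0 ,
\end{equation}
where $\omega$ is a symplectic form and the \emph{strata} $S_1,S_2$ are symplectic or quasi-symplectic submanifolds through $0$ of dimension $k$, $0<k<2n$. Two tuples $\mathcal T,\widetilde{\mathcal T}$ are \emph{equivalent} if some diffeomorphism germ $\Phi$ of $(\mathbb R^{2n},0)$ satisfies $\Phi^*\widetilde\omega=\omega$ and $\Phi(S_1\cup S_2)=\widetilde S_1\cup\widetilde S_2$. We put
$$Q=S_1\cap S_2,\qquad \omega_Q=\omega\vert_{TQ},\qquad m=\min(k,2n-k),\qquad s=[m/2].$$
The word ``smooth'' can be read throughout either as $C^\infty$ or as real-analytic.

\medskip

Generic tuples (\ref{tu}) were classified by W.~Domitrz, S.~Janeczko and M.~Zhitomirskii in \cite{DJZ2}. Their main theorem says that a complete invariant consists of $s$ characteristic numbers if $k\le n$, and of $s$ characteristic Hamiltonians on $(Q,\omega_Q)$, up to a symplectomorphism, if $k>n$. It is Theorem \ref{thm-main} below. The theorem and the invariants are theirs; the purpose of this note is a simpler proof.

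\subsection{Curves, hypersurfaces and surfaces}
Three cases were known before \cite{DJZ2}. For $k=1$ and $k=2n-1$ generic tuples form a single equivalence class, as shown by V.~Arnol'd \cite{Ar} and R.~B.~Melrose \cite{Me} respectively. For us this is the case $s=0$, which needs no separate argument. The case $k=2$, where the first modulus appears, was settled in \cite{DJZ1}.

\subsection{Moduli}
The classification has the following consequence, which we also prove.

\begin{thm}[\cite{DJZ2}]
\label{thm-moduli}
Let $2\le k\le 2n-2$. Generic tuples (\ref{tu}) have $[k/2]$ moduli for $k\le n$ and a single modulus for $k\ge 2n-3$. For $n<k\le 2n-4$ their moduli are $s-1$ functions of $2(k-n)$ variables, in the sense of Theorem \ref{thm-functional}.
\end{thm}

\subsection{Tools}
The proof in \cite{DJZ2} reduces the problem to linear algebra in two stages. First the two forms are made equal on each stratum, by a refined Darboux--Givental' theorem. Then they are made equal in the ambient space by a diffeomorphism fixing $S_1\cup S_2$ pointwise. The second stage rests on two theorems about algebraic restrictions from \cite{DJZ1} if $k\le n$, and on a theorem of A.~S.~McRae \cite{MR} if $k>n$. Later Moser-type theorems for unions of submanifolds, due to R.~Guadagni \cite[Lemma 1]{Gu} and to Y.~Karshon, S.~Tukachinsky and Y.~Zimhony \cite[Theorem D]{KTZ}, assume that the forms agree at all points of the union, so they too concern only the second stage. The linear problem is reduced in \cite{DJZ2} to the classification of pairs of skew-symmetric forms, quoted from \cite{GZ}.

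\medskip

We use none of these results. We apply the homotopy method of J.~Moser and A.~Weinstein \cite{Mo,We} once, relative to $Q$ only, and let points slide along the strata. Moser's vector field can be made tangent to one stratum by adding a Hamiltonian field. The key observation is that this correction can be chosen to vanish on the other stratum, so that the two corrections are simply added. In the linear problem, identity (\ref{identity}) gives a frame along $Q$ in which the matrix of $\omega$ depends only on the invariants.

\medskip

Two devices in the argument are classical. Correcting a vector field by a Hamiltonian which is linear in the equations of a submanifold goes back to P.~Dirac \cite{Di}, and is familiar from the extension of isotopies of symplectic submanifolds. The use of the Pfaffian and of skew-orthogonal eigenspaces is standard for pairs of skew-symmetric forms. What we need of both is proved below.

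\subsection{Plan of the paper}
Section \ref{sec-lin} contains the homotopy argument. In section \ref{sec-char} we recall the invariants and construct the frame. The main theorem is proved in section \ref{sec-main}, where we also derive the normal form and count the moduli.

\section{Linearization theorem}
\label{sec-lin}

\subsection{Regularly intersecting strata}
The strata \emph{intersect regularly} if the space $T_0S_1\cap T_0S_2$ has the least possible dimension, $\max(0,2k-2n)$. By the inverse function theorem there are then coordinates $(x,y,w,z)$, with $x,y\in\mathbb R^m$, in which
\begin{equation}
\label{coord}
S_1=\{y=w=0\},\qquad S_2=\{x=w=0\},\qquad Q=\{x=y=w=0\}.
\end{equation}
The coordinates $z$ are absent if $k\le n$, and the coordinates $w$ are absent if $k\ge n$. We also write $z$ for a point of $Q$.

\begin{thm}
\label{thm-lin}
Let $\mathcal T,\widetilde{\mathcal T}$ have regularly intersecting strata, and let $\omega_Q$ be non-degenerate. Suppose that $\phi:(Q,0)\to(\widetilde Q,0)$ is a diffeomorphism germ and that $\tau_z:T_z\mathbb R^{2n}\to T_{\phi(z)}\mathbb R^{2n}$, $z\in Q$, is a smooth family of linear isomorphisms with
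$$\tau_z^*\widetilde\omega=\omega,\qquad \tau_z(T_zS_i)=T_{\phi(z)}\widetilde S_i\quad (i=1,2),\qquad \tau_z\vert_{T_zQ}=d\phi_z .$$
Then $\mathcal T$ and $\widetilde{\mathcal T}$ are equivalent.
\end{thm}

For $k\le n$ the data are just one linear map $\tau_0$. The statement is in substance the union of the linearization theorems of \cite{DJZ2}.

\subsection{Correction along one stratum}
Let $\mathcal T$ be as in Theorem \ref{thm-lin}. An equality of forms \emph{at points of} a submanifold means equality on all vectors at these points, tangent to the submanifold or not.

\begin{lem}
\label{lem-corr}
Let $\omega_t$, $t\in[0,1]$, be a smooth family of symplectic forms with $\omega_t(0)=\omega(0)$. Let $\alpha$ be a $1$-form whose coefficients vanish on $Q$ together with their first derivatives. Then there are smooth families of functions $f_t$ on $(\mathbb R^{2n},0)$ and of vector fields $Y_t$ on $(S_1,0)$ such that
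$$\alpha-df_t=i_{Y_t}\omega_t\ \text{ at points of }S_1,\qquad df_t=0\ \text{ at points of }S_2 .$$
\end{lem}

\begin{proof}
We write $O(x^r)$ for smooth objects whose coefficients lie in the $r$-th power of the ideal $(x_1,\dots,x_m)$. By Taylor's formula this is the same as being bounded by a constant times $|x|^r$. At points of $S_1$ we have $\alpha=O(x^2)$.

Let $\mu_t=\omega_t\vert_{TS_1}$. We first solve on $S_1$ the equation
\begin{equation}
\label{on-stratum}
\alpha\vert_{TS_1}-dg_t=i_{Y_t}\mu_t,\qquad g_t=O(x^3),\quad Y_t=O(x^2).
\end{equation}
If $k$ is even then $\mu_t$ is non-degenerate, and we take $g_t=0$.

If $k$ is odd then $\ker\mu_t$ is a line field. Its value at $0$ does not depend on $t$ and is not tangent to $Q$, because $\omega_Q$ is non-degenerate. After renumbering the $x_i$, it is therefore spanned by a vector field $\xi_t$ with $dx_1(\xi_t)=1$. Define $g_t$ by
$$dg_t(\xi_t)=\alpha(\xi_t),\qquad g_t\vert_{x_1=0}=0 .$$
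Thus $g_t(x,z)$ is the integral of $\alpha(\xi_t)$ along a trajectory of $\xi_t$ ending at $(x,z)$, over a time interval of length $|x_1|$. This trajectory stays within distance $\mathrm{const}\cdot|x|$ of $Q$, so $g_t=O(x^3)$. The left-hand side of (\ref{on-stratum}) is now $O(x^2)$ and annihilates $\xi_t$. The map $Y\mapsto i_Y\mu_t$ is a bundle isomorphism from $\ker dx_1\subset TS_1$ onto the annihilator of $\xi_t$, and inverting it gives $Y_t$.

For either parity, regard $g_t$ as a function on $\mathbb R^{2n}$ independent of $y,w$. By (\ref{on-stratum}), at points of $S_1$ we have
$$\alpha-dg_t-i_{Y_t}\omega_t=a_t(x,z)\cdot dy+b_t(x,z)\cdot dw,\qquad a_t,b_t=O(x^2).$$
Hence $f_t=g_t+a_t\cdot y+b_t\cdot w$ has the first required property. It has the second because $f_t=O(x^2)$ and $x=0$ on $S_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-lin}}
Take coordinates (\ref{coord}) for both tuples, so that all strata are linear subspaces. For $z\in Q$ and $v=(x,y,w,0)$ put
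$$\Psi(z+v)=\phi(z)+\tau_zv .$$
Then $d\Psi_z=\tau_z$ for $z\in Q$, and $\Psi$ is a diffeomorphism germ taking $S_i$ to $\widetilde S_i$. The closed form $\beta=\Psi^*\widetilde\omega-\omega$ vanishes at points of $Q$. In particular the forms $\omega_t=\omega+t\beta$, $t\in[0,1]$, are symplectic in a common neighbourhood of $0$.

Let $\rho_r(z+v)=z+rv$ and $E=x\cdot\partial_x+y\cdot\partial_y+w\cdot\partial_w$. By Cartan's formula the $1$-form
$$\alpha=\int_0^1\rho_r^*(i_E\beta)\,\frac{dr}{r}$$
satisfies $d\alpha=\beta-\rho_0^*\beta=\beta$. Both $E$ and $\beta$ vanish at points of $Q$, so $\alpha$ satisfies the assumption of Lemma \ref{lem-corr}. Let $f_t$ be given by that lemma, and $f'_t$ by the same lemma with the strata interchanged. Define $X_t$ by
$$i_{X_t}\omega_t=df_t+df'_t-\alpha .$$
At points of $S_1$ we have $df'_t=0$, so $X_t=-Y_t$ is tangent to $S_1$. By symmetry $X_t$ is tangent to $S_2$. Also $X_t(0)=0$. Hence the flow $\Phi_t$ of $X_t$ is defined near $0$ for all $t\in[0,1]$ and preserves both strata. Finally,
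$$\frac{d}{dt}\Phi_t^*\omega_t=\Phi_t^*\left(d\,i_{X_t}\omega_t+\beta\right)=0 ,$$
so $(\Psi\circ\Phi_1)^*\widetilde\omega=\omega$. \qed

\section{Characteristic Hamiltonians and adapted frames}
\label{sec-char}

\subsection{Regular tuples}
For $z\in Q$ put $U_i=T_zS_i$ and $\ell_i=\ker\omega\vert_{U_i}$. Thus $\ell_i$ is zero for even $k$ and a line for odd $k$. The sign $\perp$ refers to $\omega$. The genericity conditions of \cite{DJZ2} can be stated for all $k$ as follows.

\begin{defn}
\label{def-regular}
A tuple (\ref{tu}) is \emph{regular} if its strata intersect regularly and, at $z=0$,

\smallskip
\noindent 1. the spaces $U_1\cap U_2$, \ $U_1+U_2$ and $\ell_1+\ell_2$ are symplectic (possibly zero);

\smallskip
\noindent 2. $U_1\cap U_2^\perp=0$, or equivalently $U_1^\perp$ is transversal to $U_2$.
\end{defn}

These conditions then hold at all $z\in Q$ near $0$. Put
$$V=U_1\cap U_2=T_zQ,\quad \Lambda=\ell_1+\ell_2,\quad N=(U_1+U_2)^\perp,\quad F_i=U_i\cap(V+\Lambda)^\perp .$$
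The space $F_1+F_2$ with its subspaces $F_1,F_2$ is the reduced tuple of \cite{DJZ2}.

\begin{lem}
\label{lem-split}
For a regular tuple we have $U_i=V\oplus\ell_i\oplus F_i$ and
\begin{equation}
\label{split}
T_z\mathbb R^{2n}=V\oplus\Lambda\oplus(F_1\oplus F_2)\oplus N ,
\end{equation}
where the four summands are pairwise skew-orthogonal. The spaces $F_i$ are symplectic of dimension $2s$, and $F_1\cap F_2^\perp=0$.
\end{lem}

\begin{proof}
The spaces $V,\Lambda,N$ are symplectic and pairwise skew-orthogonal. Decompose $u\in U_i$ along $V\oplus\Lambda\oplus(V+\Lambda)^\perp$. The second component is skew-orthogonal to $\ell_i$, since $u$ and the other two components are. As $\Lambda$ is zero or a symplectic plane, this component lies in $\ell_i$. So the third component lies in $U_i$, hence in $F_i$. This proves $U_i=V\oplus\ell_i\oplus F_i$. It follows that $\dim F_i=2s$ and, since $F_1\cap F_2\subset V\cap V^\perp=0$, that (\ref{split}) holds. It also follows that $F_i\cap F_j^\perp=F_i\cap U_j^\perp$. This space is $F_i\cap\ell_i=0$ for $j=i$, and it is zero for $(i,j)=(1,2)$ by condition 2.
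\end{proof}

All these spaces have constant dimension, so they depend smoothly on $z\in Q$.

\subsection{Characteristic numbers and Hamiltonians}
Let $\pi_i$ be the projection onto $F_i$ along $F_i^\perp$. By Lemma \ref{lem-split}, $\pi_2:F_1\to F_2$ is an isomorphism. Following \cite{DJZ2}, consider the operator
$$L=\pi_1\pi_2:\ F_1\to F_1 .$$
The map $\pi_2$ conjugates it to $\pi_2\pi_1:F_2\to F_2$, so its eigenvalues do not depend on the numbering of the strata. The definition of the projections gives
\begin{equation}
\label{identity}
\omega(Lu,v)=\omega(\pi_2u,v)=\omega(\pi_2u,\pi_2v),\qquad u,v\in F_1 .
\end{equation}
The last expression is skew-symmetric in $u,v$. Hence $\omega(Lu,v)=\omega(u,Lv)$, and $\omega((\lambda-L)u,v)$ is a skew-symmetric form on $F_1$. Its Pfaffian, divided by that of $\omega\vert_{F_1}$, is a real polynomial
$$P_z(\lambda)=\lambda^s+c_1(z)\lambda^{s-1}+\dots+c_s(z)$$
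with smooth coefficients, and $P_z(\lambda)^2=\det(\lambda-L)$.

\begin{defn}[\cite{DJZ2}]
The \emph{characteristic numbers} of a regular tuple are the eigenvalues of $L$ at $z=0$. Suppose that each has multiplicity $2$, that is, $P_0$ has $s$ simple roots. These extend uniquely to smooth roots $h_1(z),\dots,h_s(z)$ of $P_z$, called the \emph{characteristic Hamiltonians}.
\end{defn}

By uniqueness, each $h_j$ is either real or complex conjugate to another one. If $k\le n$ then $Q$ is a point and the $h_j$ are the characteristic numbers themselves.

\subsection{Adapted frames}
We extend $\omega$, $\pi_i$ and $L$ to the complexified spaces by linearity.

\begin{prop}
\label{prop-frame}
Suppose that all characteristic numbers of a regular tuple have multiplicity $2$. Then $F_1\otimes\mathbb C$ has a basis $e_j,e'_j$, $1\le j\le s$, smooth in $z\in Q$, such that in the basis $e_j,e'_j,\pi_2e_j,\pi_2e'_j$ of $(F_1\oplus F_2)\otimes\mathbb C$ we have
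\begin{equation}
\label{gram}
\omega(e_j,e'_j)=1,\qquad \omega(\pi_2e_j,e'_j)=\omega(e_j,\pi_2e'_j)=\omega(\pi_2e_j,\pi_2e'_j)=h_j ,
\end{equation}
and all products not obtained from these by skew-symmetry are zero. The vectors $e_j,e'_j$ are real if $h_j$ is real, and are conjugate to $e_i,e'_i$ if $h_j=\bar h_i$.
\end{prop}

\begin{proof}
The eigenspace $\ker(h_j-L)$ is the kernel of a skew-symmetric form on a space of dimension $2s$, so its dimension is even. There are $s$ eigenspaces, hence they are planes and their sum is $F_1\otimes\mathbb C$. Being kernels of constant dimension, they depend smoothly on $z$. They are pairwise skew-orthogonal because $\omega(Lu,v)=\omega(u,Lv)$, and therefore each of them is symplectic. In the $j$-th plane choose a smooth basis with $\omega(e_j,e'_j)=1$, taking real bases in real planes and conjugate bases in conjugate planes. The remaining products are given by (\ref{identity}).
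\end{proof}

\section{The complete system of invariants}
\label{sec-main}

\subsection{The main theorem}

\begin{thm}[{\cite[Theorems 4.1 and 4.2]{DJZ2}}]
\label{thm-main}
Let $\mathcal T,\widetilde{\mathcal T}$ be regular tuples (\ref{tu}) with the same $k$ and $n$, all of whose characteristic numbers have multiplicity $2$.

\smallskip
\noindent {\rm (a)} For $k\le n$ they are equivalent if and only if they have the same characteristic numbers.

\smallskip
\noindent {\rm (b)} For $k>n$ they are equivalent if and only if there is a diffeomorphism germ $\phi:(Q,0)\to(\widetilde Q,0)$ with $\phi^*\widetilde\omega_{\widetilde Q}=\omega_Q$ and, after renumbering, $\widetilde h_j\circ\phi=h_j$ for all $j$.
\end{thm}

\begin{proof}
The condition in (a) is the condition in (b) with $Q$ a point, so we treat them together.

Let $\Phi$ be an equivalence. In coordinates (\ref{coord}) each tangent space of $\Phi(S_i)$ lies in the union of the subspaces $\widetilde S_1,\widetilde S_2$. It therefore equals one of them, by continuity always the same one. Thus $\Phi$ takes strata to strata, and we may number them so that $\Phi(S_i)=\widetilde S_i$. Then $d\Phi_z$ conjugates $L$ at $z\in Q$ to $\widetilde L$ at $\Phi(z)$, so $\phi=\Phi\vert_Q$ is as required.

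Conversely, let $\phi$ be given. Define $\tau_z:T_z\mathbb R^{2n}\to T_{\phi(z)}\mathbb R^{2n}$ on the summands of (\ref{split}) as follows.
\begin{itemize}
\item On $V$ it is $d\phi_z$.
\item On $\Lambda$, if $k$ is odd, it sends $l_1,l_2$ to $\widetilde l_1,\widetilde l_2$, where $l_i,\widetilde l_i$ are smooth generators of $\ell_i,\widetilde\ell_i$ with $\omega(l_1,l_2)=\widetilde\omega(\widetilde l_1,\widetilde l_2)=1$.
\item On $F_1\oplus F_2$ it sends the basis of Proposition \ref{prop-frame} at $z$ to the corresponding basis for $\widetilde{\mathcal T}$ at $\phi(z)$. Since $\widetilde h_j\circ\phi=h_j$, this map commutes with conjugation, so it is real, and by (\ref{gram}) it is symplectic.
\item On $N$, which is zero unless $Q$ is a point, it is any symplectic isomorphism onto $\widetilde N$.
\end{itemize}
The family $\tau_z$ is smooth. By Lemma \ref{lem-split} it is symplectic and takes $U_i$ to $\widetilde U_i$. Theorem \ref{thm-lin} now gives the equivalence.
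\end{proof}

The rest of the section is devoted to corollaries.

\subsection{Normal form}
Split the coordinates $(w,z)$ in (\ref{coord}) into two halves $p,q\in\mathbb R^{|n-k|}$. Let $h_1,\dots,h_s$ be smooth functions on $Q$, real or in conjugate pairs, whose values at $0$ are distinct and different from $0$ and $1$. Put
\begin{equation}
\label{nf}
\begin{split}
\omega={}&\sum_{i=1}^{|n-k|}dp_i\wedge dq_i+\sum_{i=1}^m dx_i\wedge dy_i\\
&+\sum_{j=1}^s\Big(dx_{2j-1}\wedge dx_{2j}+d\Big(\frac{y_{2j-1}}{h_j}\Big)\wedge dy_{2j}\Big).
\end{split}
\end{equation}
For a conjugate pair of functions, the two corresponding blocks of coordinates $x_{2j-1},x_{2j},y_{2j-1},y_{2j}$ are taken complex and conjugate to each other, so that $\omega$ is real.

\begin{thm}
\label{thm-nf}
Formulas (\ref{coord}) and (\ref{nf}) define a regular tuple with characteristic Hamiltonians $h_1,\dots,h_s$. Every tuple satisfying the assumptions of Theorem \ref{thm-main} is equivalent to one of these.
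\end{thm}

\begin{proof}
The form (\ref{nf}) is closed. At points of $Q$ it is the direct sum of $\sum dp_i\wedge dq_i$, of $dx_m\wedge dy_m$ if $m$ is odd, and of $s$ four-dimensional blocks with Pfaffians $h_j^{-1}-1\ne0$. It pairs the $\partial_{x_i}$ with the $\partial_{y_i}$ by the identity matrix. So it is symplectic and the tuple is regular. In the $j$-th block $\pi_2\partial_{x_{2j-1}}=-h_j\partial_{y_{2j}}$ and $\pi_2\partial_{x_{2j}}=h_j\partial_{y_{2j-1}}$, and (\ref{identity}) gives $L=h_j$ there.

For any tuple as in Theorem \ref{thm-main}, the block (\ref{gram}) is non-degenerate and has Pfaffian $h_j(1-h_j)$, so $h_j(0)\ne0,1$. It remains to write the $h_j$ in Darboux coordinates on $Q$ and to apply Theorem \ref{thm-main}.
\end{proof}

\begin{rem*}
At points of $Q$, formula (\ref{nf}) coincides with the normal forms of \cite{DJZ2}. The last term is written there as $dy_{2j-1}\wedge dy_{2j}/h_j$. We have changed it so that $\omega$ is closed for non-constant $h_j$ too.
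\end{rem*}

\subsection{Numerical moduli}
Call a tuple \emph{generic} if it satisfies the assumptions of Theorem \ref{thm-main} and, when $k>n$ and $s\ge1$, also $dc_1(0)\ne0$. For the strata (\ref{coord}) these are Zariski open conditions on the $1$-jet of $\omega$. By Theorem \ref{thm-nf} they can be met, so they define an open dense set.

If $k\le n$, Theorems \ref{thm-main} and \ref{thm-nf} show that there are exactly $s=[k/2]$ moduli. If $k>n$ and $s\ge 1$, the non-singular function $c_1-c_1(0)$ can be taken as the first Darboux coordinate on $Q$. A generic tuple therefore has the form (\ref{nf}), where the $h_j$ are the roots of
\begin{equation}
\label{nf-poly}
\lambda^s+(c+p_1)\lambda^{s-1}+c_2(p,q)\lambda^{s-2}+\dots+c_s(p,q),\qquad c\in\mathbb R .
\end{equation}
For $k=2n-2$ and $k=2n-3$ we have $s=1$, and the characteristic number $-c$ is a complete invariant.

\subsection{Functional moduli}
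Let $n<k\le 2n-4$, so that $s\ge2$, and let $d=2(k-n)$. Denote by $M_r$ the number of moduli of $r$-jets. This is the codimension of a generic orbit in the space of $r$-jets of closed $2$-forms, under diffeomorphism germs preserving the union of the strata (\ref{coord}). Let $D_r=\binom{r+d}{d}$ be the dimension of the space of $r$-jets of functions on $Q$. The $r$-jet of (\ref{nf}) determines, and is determined by, the $r$-jets of the $h_j$. So the $r$-jet of the normal form (\ref{nf}), (\ref{nf-poly}) has $(s-1)D_r+1$ parameters.

\begin{thm}
\label{thm-functional}
We have $sD_r-D_{r+1}\le M_r\le(s-1)D_r+1$. Consequently $M_r\to\infty$, and the normal form (\ref{nf}), (\ref{nf-poly}), which contains $s-1$ functions of $d$ variables, is asymptotically exact: the ratio of the number of parameters in its $r$-jet to $M_r$ tends to $1$.
\end{thm}

\begin{proof}
The upper bound holds because the normal form meets every generic orbit. For the lower bound consider the map
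$$j^r\omega\ \mapsto\ (j^r\omega_Q,\ j^rc_1,\dots,j^rc_s).$$
It is rational, and by Theorem \ref{thm-nf} and the Darboux theorem its image contains an open set. So it is a submersion at generic points. It sends orbits into orbits of the group of diffeomorphism germs of $Q$, hence $M_r$ is at least the smallest codimension of such an orbit. By the Darboux theorem this codimension can be computed with $\omega_Q$ fixed, in the $sD_r$-dimensional space of jets $(j^rc_i)$. There the tangent space to an orbit consists of the jets of Poisson brackets $(j^r\{H,c_i\})$ with $dH(0)=0$. These depend only on $j^{r+1}H$, so the orbit has dimension at most $D_{r+1}$. The last assertion follows from $D_{r+1}/D_r\to1$.
\end{proof}

This completes the proof of Theorem \ref{thm-moduli}.

\end{document}
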